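\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\gen}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}

\title{Quantitative Harris type theorems for diffusions:\\
a short proof with a fixed mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(p_t)$ be the transition function of the diffusion
\[
dX_t=b(X_t)\,dt+dB_t
\]
on $\R^d$. Under a one-sided bound on $b$ and a Lyapunov condition, Eberle,
Guillin and Zimmer showed that $(p_t)$ contracts two Kantorovich distances,
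one additive and one multiplicative, at explicit rates. We give a short
common proof of both theorems, with the same hypotheses, distances and
constants. If the contraction failed, then its dual form, slightly penalized,
would fail by the largest amount at some time and some pair of points. We
start two solutions from this pair, relate their noises by one constant
reflection matrix, and reach a contradiction by differentiating at time zero.
The argument needs no state-dependent coupling, no stopping times, no local
times and no parabolic regularity theory.

\medskip\noindent
\emph{MSC:} 60J60, 60H10.\\
\emph{Keywords:} Harris theorem, Kantorovich duality, Lyapunov functions,
couplings, maximum principle.
\end{abstract}

\section{Introduction}

This note concerns the long-time behaviour of the equation
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dB_t
\end{equation}
in $\R^d$, with a locally Lipschitz vector field $b$ and a standard Brownian
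motion $(B_t)$. Solutions are assumed to exist for all times. We write
$(p_t)$ for their transition function.

Harris' theorem \cite{Harris,MT} derives exponential convergence to
equilibrium from a Lyapunov function and a minorization condition. Hairer and
Mattingly \cite{HM} proved it by exhibiting a distance in which the
transition kernel is a contraction, and Hairer, Mattingly and Scheutzow
\cite{HMS} extended this point of view to weaker distances. The resulting
rates depend on local mixing constants, which are hard to read off from $b$.

Couplings give more direct access to the drift. Reflection coupling is due to
Lindvall and Rogers \cite{LR}, and its use together with concave functions of
the distance appears in the work of Chen and Wang \cite{CW}. Eberle \cite{E}
obtained explicit Kantorovich contractions in this way for drifts that are
contractive at large distances. Eberle, Guillin and Zimmer \cite{EGZ}
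replaced that hypothesis by a Lyapunov condition. Their two main results,
\cite[Theorems 2.1 and 2.2]{EGZ}, are the subject of this note. The proofs in
\cite{EGZ} follow a reflection coupling up to the coupling time, and they use
local times because the distance functions are not smooth.

We show that one never has to follow the coupled process. By duality, the
contraction is a pointwise inequality for $p_tu(x)-p_tv(y)$, with $u$ and $v$
bounded and continuous. By a maximum principle, it is enough to examine one
pair $(x,y)$ for an infinitesimal time. The mirror can then be held fixed, so
the coupling consists of two ordinary solutions of \eqref{sde}. Moreover, the
distance function can be replaced by any smooth function touching it from
above at that pair, so its corners cause no difficulty.

The distance functions are those of \cite{EGZ}. Maximum principles in doubled
variables go back to Ishii and Lions \cite{IL}. The closest uses of this idea
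that we know are by Porretta \cite{P}, who combines it with Lyapunov
functions, and by Luiro and Parviainen \cite{LP}, who work with a mirror map
in discrete time.

Section~\ref{sec:main} states the two theorems, and
Section~\ref{sec:discussion} compares the proof with earlier arguments.
Sections~\ref{sec:coupling} and~\ref{sec:proofs} contain the whole proof.

\section{Main results}\label{sec:main}

All assumptions and constants in this section are those of \cite{EGZ}. The
generator of \eqref{sde} is $\gen=\frac12\Delta+\ip{b}{\nabla}$.

\begin{ass}[One-sided bound]\label{ass:kappa}
For all $x\ne y$,
\[
\ip{x-y}{b(x)-b(y)}\le\kappa(|x-y|)\,|x-y|^2,
\]
where $\kappa:(0,\infty)\to[0,\infty)$ is continuous and
$\int_0^1r\kappa(r)\,dr<\infty$.
\end{ass}

\begin{ass}[Lyapunov condition]\label{ass:V}
We have $\gen V\le C-\lambda V$ on $\R^d$, where $C,\lambda>0$ are constants
and $V\ge0$ is a $C^2$ function that tends to infinity at infinity.
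\end{ass}

We abbreviate $U(x,y)=V(x)+V(y)$. Given a parameter $q\ge0$, which is
specified separately for each theorem, we put
\begin{equation}\label{phi}
\phi(r)=\exp\Big(-\frac12\int_0^rs\,\kappa(s)\,ds-2qr\Big),\qquad
\Phi(r)=\int_0^r\phi(s)\,ds.
\end{equation}
For a cost $\rho:\R^d\times\R^d\to[0,\infty)$ and probability measures
$\mu,\nu$ on $\R^d$, let $\W_\rho(\mu,\nu)\in[0,\infty]$ be the infimum of
$\int\rho\,d\gamma$ over the couplings $\gamma$ of $\mu$ and $\nu$.

\subsection{Explicit rates in the additive metric: First main result}
\label{sec:add}

Take $q=0$ and $S_1=\{U\le4C/\lambda\}$. Here and in
Section~\ref{sec:mult}, each set $S_i\subset\R^{2d}$ determines a radius
\begin{equation}\label{radii}
R_i=\sup\{|x-y|:(x,y)\in S_i\},\qquad i=1,2.
\end{equation}

\begin{ass}[Growth of $V$]\label{ass:growth}
For some $\alpha>0$ and some bounded set $S_2\supseteq S_1$,
\[
U(x,y)\ge\frac{4C}{\lambda}
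\Big(1+\alpha\,\Phi(|x-y|)\int_0^{R_1}\frac{ds}{\phi(s)}\Big)
\qquad\text{whenever }(x,y)\notin S_2.
\]
\end{ass}

\begin{thm}[Additive metric; {\cite[Theorem 2.1]{EGZ}}]\label{thm:add}
Under Assumptions \ref{ass:kappa}, \ref{ass:V} and \ref{ass:growth}, set
\[
\frac1\epsilon=4C\int_0^{R_1}\frac{ds}{\phi(s)},\qquad
\frac1\beta=\int_0^{R_2}\frac{\Phi(s)}{\phi(s)}\,ds,\qquad
c=\frac12\min\{\alpha,\beta,\lambda\}.
\]
There is a continuous, concave, non-decreasing function $f$ on $[0,\infty)$
with
\begin{equation}\label{fprop}
f(0)=0,\qquad \tfrac12\phi\le f'\le\phi\ \text{ on }(0,R_2),\qquad
f\text{ constant on }[R_2,\infty),
\end{equation}
such that the metric
\[
\rho_1(x,y)=\big[f(|x-y|)+\epsilon V(x)+\epsilon V(y)\big]\,I_{x\ne y}
\]
satisfies, for all $t\ge0$ and all probability measures $\mu,\nu$,
\[
\W_{\rho_1}(\mu p_t,\nu p_t)\le e^{-ct}\,\W_{\rho_1}(\mu,\nu).
\]
\end{thm}

\subsection{Explicit rates in the multiplicative semimetric: Second main
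result}\label{sec:mult}

Now take $S_1=\{U\le2C/\lambda\}$ and $S_2=\{U\le4C(1+\lambda)/\lambda\}$,
with radii given by \eqref{radii}. The next hypothesis takes the place of
Assumption~\ref{ass:growth}.

\begin{ass}[Logarithmic gradient]\label{ass:grad}
$V$ is positive and $|\nabla V|/V$ is bounded.
\end{ass}

For $\epsilon>0$ we use \eqref{phi} with
\begin{equation}\label{Q}
q=Q(\epsilon):=\sup_{\R^d}\frac{|\nabla V|}{\max\{V,1/\epsilon\}},
\end{equation}
and we require
\begin{equation}\label{epsmult}
4C\epsilon\int_0^{R_1}\frac{\Phi(s)}{\phi(s)}\,ds\le1.
\end{equation}
As $Q$ is bounded, this holds for all small $\epsilon$.

\begin{thm}[Multiplicative semimetric; {\cite[Theorem 2.2]{EGZ}}]
\label{thm:mult}
Under Assumptions \ref{ass:kappa}, \ref{ass:V} and \ref{ass:grad}, let
$\epsilon>0$ satisfy \eqref{epsmult}, and set
\[
\frac1\beta=\int_0^{R_2}\frac{\Phi(s)}{\phi(s)}\,ds,\qquad
c=\frac12\min\{\beta,\lambda,4C\epsilon\lambda\}.
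\]
There is a continuous, concave, non-decreasing function $f$ on $[0,\infty)$
with the properties \eqref{fprop}, such that the semimetric
\[
\rho_2(x,y)=f(|x-y|)\,\big(1+\epsilon V(x)+\epsilon V(y)\big)
\]
satisfies, for all $t\ge0$ and all probability measures $\mu,\nu$,
\[
\W_{\rho_2}(\mu p_t,\nu p_t)\le e^{-ct}\,\W_{\rho_2}(\mu,\nu).
\]
\end{thm}

\begin{rem}
In both theorems, $\epsilon$, $\beta$ and $c$ are positive and finite.
Indeed, $\gen V(x_0)\ge0$ at a minimum point $x_0$ of $V$, so
$U(x_0,x_0)\le2C/\lambda$. Hence the bounded sets $S_1\subseteq S_2$ are
non-empty, and $\{U\le4C/\lambda\}$ has interior points. This gives $R_2>0$
in both settings and $R_1>0$ in the first.
\end{rem}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison to the proof by reflection coupling}

We keep three things from \cite{EGZ}: the costs $\rho_1$ and $\rho_2$, the
formula for $f$, which extends the one in \cite{E}, and the balance between
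the concavity of $f$ and the drift of $V$. These determine the constants, and
they amount to a few lines of calculus. What changes is the passage from this
calculus to the contraction. In \cite{EGZ} it has four steps.

\begin{enumerate}
\item The reflection coupling is constructed from an SDE whose coefficients
are singular on the diagonal, and it is continued after the coupling time.
Here the reflection matrix is constant, and there is no new equation to solve.
\item The process $f(|X_t-Y_t|)$ is analysed by the It\^o--Tanaka formula, the
measure $f''$ and the occupation times formula. Here $f$ is touched from above
at a single point. At its corner $R_2$, the touching function is a constant.
\item Local martingales are removed by stopping before the diagonal and before
infinity, followed by a limit. Here expectations are taken only of bounded
functions, and the diagonal is dealt with by the fact that $u\le v$ implies
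$p_tu\le p_tv$.
\item A separate argument leads from Dirac measures to general initial laws.
Here one integrates a pointwise inequality.
\end{enumerate}

Lemmas~\ref{lem:max} and~\ref{lem:f} replace these steps for both theorems at
once. The outside results that we use are Kantorovich duality, It\^o's formula
for $C^2$ functions, and the continuous dependence of solutions of an ordinary
differential equation on the initial value. The results of \cite{EGZ} on
McKean--Vlasov equations and on subgeometric rates are not treated here.

\subsection{Relation to doubling of variables}

The correspondence between reflection coupling and the Ishii--Lions method
\cite{IL} is explained by Porretta and Priola \cite{PP}; see also
\cite{AMP,DFKN}. Porretta \cite{P} proves decay estimates for Fokker--Planck
equations by duality and a maximum principle, with a barrier that is the sum
of a Lyapunov term and a bounded function of $|x-y|$. Our overall plan is the
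same. His setting includes L\'evy noise, and his exponential estimates are
stated in weighted norms with a prefactor, rather than as contractions with
the constants above. His proof uses viscosity solutions and the Jensen--Ishii
lemma. To avoid that lemma within the PDE argument, one would first have to
show that $p_tu$ is a classical solution. We need only that $p_tu$ is
continuous, because the semigroup property takes the place of the equation.

The way we use this property is the usual way of showing that a value function
is a viscosity subsolution \cite{FS}. The idea of applying a mirror map at an
extremal pair, with no appeal to the Jensen--Ishii lemma, appears for
discrete-time stochastic games in \cite{LP}; see also \cite{AMP}.

\subsection{Relation to general contraction criteria}

Lemma~\ref{lem:max} turns a pointwise infinitesimal bound into a global
contraction. Veysseire \cite{Ve} proved a general theorem of this type for the
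metric of a Polish space, by concatenating couplings with the help of Zorn's
lemma. Lim and Teoh \cite{LT} study related stability estimates for Feller
generators. In our setting, the Lyapunov function provides a maximum point.
This makes the proof short, and it allows costs that are discontinuous, like
$\rho_1$, or that may violate the triangle inequality, like $\rho_2$.

Del Moral and Gerber \cite{DG} give elementary proofs of Kantorovich
contractions for general Markov kernels. They use a different cost, and their
criterion takes a local contraction of the kernel as a hypothesis, so it does
not by itself give the constants of Section~\ref{sec:main}.

\section{Coupling by a fixed mirror}\label{sec:coupling}

Fix a unit vector $e\in\R^d$ and let $M_ew=w-2\ip{e}{w}e$. The matrix $M_e$
is orthogonal, so $(M_eB_t)$ is a Brownian motion. For $z=(x,y)$, let
$Z_t=(X_t,Y_t)$, where
\[
X_t=x+\int_0^tb(X_s)\,ds+B_t,\qquad Y_t=y+\int_0^tb(Y_s)\,ds+M_eB_t.
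\]
These are two separate instances of \eqref{sde}. The generator of the pair is
\begin{equation}\label{A}
\A_e\psi(x,y)=\ip{b(x)}{\nabla_x\psi}+\ip{b(y)}{\nabla_y\psi}
+\tfrac12\Delta_w\big[\psi(x+w,y+M_ew)\big]\Big|_{w=0}.
\end{equation}
We use this fact only in the following form. If
$\Psi\in C^2(\R\times\R^{2d})$ is constant outside a compact set, then
\begin{equation}\label{dynkin}
\lim_{h\downarrow0}\frac{E[\Psi(t-h,Z_h)]-\Psi(t,z)}{h}
=(\A_e-\partial_t)\Psi(t,z).
\end{equation}
This follows from It\^o's formula, in which all integrands are bounded and
continuous.

Two values of $\A_e$ will be needed. Since the Laplacian is invariant under
$M_e$, Assumption~\ref{ass:V} gives
\begin{equation}\label{AU}
\A_eU(x,y)=\gen V(x)+\gen V(y)\le2C-\lambda U(x,y).
\end{equation}
Next, consider a point with $x-y=re$, $r>0$. Let $F$ be $C^2$ near $r$, and
write $\bar F(x',y')=F(|x'-y'|)$. For small $w$ we have exactly
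\begin{equation}\label{line}
\bar F(x+w,y+M_ew)=F\big(r+2\ip{e}{w}\big).
\end{equation}
If $F'(r)\ge0$, Assumption~\ref{ass:kappa} therefore gives
\begin{equation}\label{AF}
\A_e\bar F(x,y)=2F''(r)+F'(r)\ip{e}{b(x)-b(y)}
\le2F''(r)+r\kappa(r)F'(r).
\end{equation}

\section{Proofs}\label{sec:proofs}

We first give the two tools that the theorems share: a maximum principle and
the function $f$. We say that $\psi$ \emph{touches $\rho$ from above at $z$}
if $\psi(z)=\rho(z)$ and, on some neighbourhood of $z$, $\psi$ is $C^2$ and
$\psi\ge\rho$.

Kantorovich duality \cite[Theorem 5.10(i)]{Vi} states that, for a lower
semicontinuous cost $\rho\ge0$,
\begin{equation}\label{dual}
\W_\rho(\mu,\nu)=\sup\Big\{\int u\,d\mu-\int v\,d\nu:\
u,v\in C_b(\R^d),\ u(x)-v(y)\le\rho(x,y)\ \ \forall x,y\Big\}.
\end{equation}
Note also that $(t,x)\mapsto p_tu(x)$ is continuous for $u\in C_b(\R^d)$.
Indeed, $\zeta_t=X_t-B_t$ solves the ordinary differential equation
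$\dot\zeta_t=b(\zeta_t+B_t)$ path by path, so this follows from continuous
dependence on the initial value and dominated convergence.

\begin{lem}[Maximum principle]\label{lem:max}
Let Assumption~\ref{ass:V} hold, let $c\ge0$, and let
$\rho:\R^{2d}\to[0,\infty)$ be lower semicontinuous and zero on the diagonal.
Suppose that for every $z$ off the diagonal there are a unit vector $e$ and a
function $\psi$ touching $\rho$ from above at $z$ such that
\begin{equation}\label{local}
\A_e\psi(z)\le-c\,\rho(z).
\end{equation}
Then $\W_\rho(\mu p_t,\nu p_t)\le e^{-ct}\,\W_\rho(\mu,\nu)$ for all $t\ge0$
and all probability measures $\mu,\nu$.
\end{lem}

\begin{proof}
Take $u,v$ as in \eqref{dual}. The function $D(t,x,y)=p_tu(x)-p_tv(y)$ is
bounded and continuous. It suffices to prove
\begin{equation}\label{goal}
D(t,z)\le e^{-ct}\rho(z)\qquad\text{for all }t\ge0,\ z\in\R^{2d}.
\end{equation}
Indeed, integrating \eqref{goal} against the couplings of $\mu$ and $\nu$
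gives $\int u\,d(\mu p_t)-\int v\,d(\nu p_t)\le e^{-ct}\W_\rho(\mu,\nu)$, and
\eqref{dual} applies.

Suppose that \eqref{goal} fails. Then, for some small $\delta>0$, the function
\[
D(t,z)-e^{-ct}\rho(z)-\delta\,\big(U(z)+3Ct\big)
\]
takes a positive value. It is upper semicontinuous and tends to $-\infty$ as
$t+|z|\to\infty$, so it attains a maximum $K>0$ at a point $(t_0,z_0)$. We
have $t_0>0$, because $D(0,\cdot)\le\rho$. The point $z_0$ is off the
diagonal, because $u\le v$ and hence $D(t,x,x)\le0$. Choose $e$ and $\psi$
for $z_0$, and set
\[
\Psi(t,z)=K+e^{-ct}\psi(z)+\delta\,\big(U(z)+3Ct\big).
\]
Then $\Psi$ touches $D$ from above at $(t_0,z_0)$. Replace $\Psi$ by
$\chi\Psi+(1-\chi)\sup D$, where $0\le\chi\le1$ is a smooth cutoff with small
support that equals $1$ near $(t_0,z_0)$. Now $\Psi\ge D$ everywhere, and
$\Psi$ is constant outside a compact set.

Start the pair $(Z_h)$ of Section~\ref{sec:coupling} at $z_0$. The identity
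$p_hp_{t_0-h}=p_{t_0}$, applied to each component, gives
\[
\Psi(t_0,z_0)=D(t_0,z_0)=E[D(t_0-h,Z_h)]\le E[\Psi(t_0-h,Z_h)],
\qquad 0\le h\le t_0.
\]
By \eqref{dynkin}, \eqref{local} and \eqref{AU},
\[
0\le(\A_e-\partial_t)\Psi(t_0,z_0)
=e^{-ct_0}(\A_e\psi+c\psi)(z_0)+\delta\,\big(\A_eU(z_0)-3C\big)
\le-\delta C,
\]
which is a contradiction.
\end{proof}

We turn to $f$. Let $k=1$ in the setting of Theorem~\ref{thm:add}, and
$k=\Phi$ in that of Theorem~\ref{thm:mult}. Fix a number $\xi\ge4C\epsilon$
with $\xi\int_0^{R_1}k/\phi\le1$. In both settings $\xi=4C\epsilon$ is
allowed, and the largest allowed value gives the function used in \cite{EGZ}.
Define
\begin{gather*}
m(r)=\beta\,\Phi(r)\,I_{r<R_2}+\xi\,k(r)\,I_{r<R_1},\\
g(r)=1-\frac14\int_0^r\frac{m(s)}{\phi(s)}\,ds,\qquad
f(r)=\int_0^{r\wedge R_2}\phi(s)g(s)\,ds.
\end{gather*}
The choice of $\beta$ and $\xi$ gives $\int_0^\infty m/\phi\le2$, so
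$\frac12\le g\le1$. Both $\phi$ and $g$ are positive and non-increasing.
Thus $f$ is continuous, concave and non-decreasing, it satisfies
\eqref{fprop}, and $f\le\Phi$.

\begin{lem}\label{lem:f}
At every $r>0$, the function $f$ is touched from above by a function $F$ with
$F'(r)\ge0$ and
\begin{equation}\label{ode}
2F''(r)+\big(r\kappa(r)+4q\big)F'(r)=-\tfrac12m(r).
\end{equation}
\end{lem}

\begin{proof}
If $r\ge R_2$, take the constant $F=f(R_2)$. If $r<R_2$ and $r\ne R_1$, take
$F=f$; differentiating $f'=\phi g$ gives \eqref{ode}. If $r=R_1<R_2$, then
$f'$ is continuous at $r$ and $f''$ jumps upwards by $J=\xi k(r)/4$. The
function $F(s)=f(s)+\frac J2(s-r)^2I_{s<r}$ is then $C^2$ near $r$, and
\eqref{ode} follows by taking limits from the right.
\end{proof}

Both $\rho_1$ and $\rho_2$ are lower semicontinuous and zero on the diagonal,
so it only remains to check \eqref{local}. Fix $z=(x,y)$ with $r=|x-y|>0$,
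put $e=(x-y)/r$, and take $F$ from Lemma~\ref{lem:f}. From now on, all
functions on $\R^{2d}$ are evaluated at $z$. By \eqref{AF} and \eqref{ode},
\begin{equation}\label{radial}
\A_e\bar F\le-\tfrac12m(r)-4qF'(r).
\end{equation}
If $r\ge R_i$, then $(x+se,y)\notin S_i$ for all $s>0$. By continuity, the
lower bound on $U$ that is valid outside $S_i$ then holds at $z$, as a
non-strict inequality.

\subsection{Proof of the result in Section \ref{sec:add}}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
The function $\psi=\bar F+\epsilon U$ touches $\rho_1$ from above at $z$. The
quantity $\frac\lambda2\epsilon U$ is non-negative, and it is at least
$2C\epsilon$ if $r\ge R_1$. If $r\ge R_2$, it is at least
$2C\epsilon+\frac\alpha2\Phi(r)$, by Assumption~\ref{ass:growth} and the
definition of $\epsilon$. Since $2C\epsilon\le\xi/2$, \eqref{AU} gives
\[
\epsilon\,\A_eU\le\frac\xi2\,I_{r<R_1}-\frac\alpha2\,\Phi(r)\,I_{r\ge R_2}
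-\frac\lambda2\,\epsilon U.
\]
When we add \eqref{radial}, the terms containing $\xi$ cancel. As $f\le\Phi$,
\[
\A_e\psi\le-\Big(\frac\beta2\,I_{r<R_2}+\frac\alpha2\,I_{r\ge R_2}\Big)\Phi(r)
-\frac\lambda2\,\epsilon U\le-c\,\rho_1.
\]
Lemma~\ref{lem:max} completes the proof.
\end{proof}

\subsection{Proof of the result in Section \ref{sec:mult}}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $G=1+\epsilon U$. The function $\psi=\bar FG$ touches $\rho_2$ from above
at $z$. The product rule in \eqref{A}, together with \eqref{line} and
$M_ee=-e$, gives
\[
\A_e\psi=G\,\A_e\bar F+f(r)\,\A_eG
+2\epsilon F'(r)\,\ip{e}{\nabla V(x)-\nabla V(y)}.
\]
By \eqref{Q}, both $\epsilon|\nabla V(x)|$ and $\epsilon|\nabla V(y)|$ are at
most $qG$. The last term is therefore at most $4qF'(r)G$, and \eqref{radial}
yields
\begin{equation}\label{product}
\A_e\psi\le-\tfrac12m(r)\,G+f(r)\,\A_eG.
\end{equation}
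By \eqref{AU}, $\A_eG\le\epsilon(2C-\lambda U)$. This is always at most
$2C\epsilon\le\frac\xi2G$, and it is at most $0$ if $r\ge R_1$. If
$r\ge R_2$, then $\frac\lambda2U\ge2C(1+\lambda)$, so it is at most
$-2C\epsilon\lambda-\frac\lambda2\epsilon U\le-cG$. Hence
\[
\A_eG\le\Big(\frac\xi2\,I_{r<R_1}-c\,I_{r\ge R_2}\Big)G.
\]
Since $k=\Phi\ge f$, we also have
$m(r)\ge(\beta I_{r<R_2}+\xi I_{r<R_1})f(r)$. In \eqref{product} the terms
containing $\xi$ cancel again, and we obtain
\[
\A_e\psi\le-\Big(\frac\beta2\,I_{r<R_2}+c\,I_{r\ge R_2}\Big)f(r)\,G
\le-c\,\rho_2.
\]
Lemma~\ref{lem:max} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP}
R.~Anttila, J.~J. Manfredi and M.~Parviainen.
Connections between coupling and Ishii--Lions methods for tug-of-war with
noise stochastic games. arXiv:2501.13897, 2025.

\bibitem{CW}
M.-F. Chen and F.-Y. Wang.
Estimation of spectral gap for elliptic operators.
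\emph{Trans. Amer. Math. Soc.}, 349:1239--1267, 1997.

\bibitem{DG}
P.~Del Moral and M.~Gerber.
On the Kantorovich contraction of Markov semigroups.
arXiv:2511.08111, 2025.

\bibitem{DFKN}
S.~Della Corte, F.~Fuchs, R.~C. Kraaij and M.~Nendel.
A comparison principle based on couplings of partial integro-differential
operators. arXiv:2410.19566, 2024.

\bibitem{E}
A.~Eberle.
Reflection couplings and contraction rates for diffusions.
\emph{Probab. Theory Related Fields}, 166:851--886, 2016.

\bibitem{EGZ}
A.~Eberle, A.~Guillin and R.~Zimmer.
Quantitative Harris-type theorems for diffusions and McKean--Vlasov processes.
\emph{Trans. Amer. Math. Soc.}, 371:7135--7173, 2019.
Theorem numbers refer to arXiv:1606.06012.

\bibitem{FS}
W.~H. Fleming and H.~M. Soner.
\emph{Controlled Markov processes and viscosity solutions}.
Springer, second edition, 2006.

\bibitem{HM}
M.~Hairer and J.~C. Mattingly.
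Yet another look at Harris' ergodic theorem for Markov chains.
In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI},
Progr. Probab. 63, pages 109--117. Birkh\"auser, 2011.

\bibitem{HMS}
M.~Hairer, J.~C. Mattingly and M.~Scheutzow.
Asymptotic coupling and a general form of Harris' theorem with applications
to stochastic delay equations.
\emph{Probab. Theory Related Fields}, 149:223--259, 2011.

\bibitem{Harris}
T.~E. Harris.
The existence of stationary measures for certain Markov processes.
In \emph{Proc. Third Berkeley Symp. Math. Statist. Probab.}, vol.~II,
pages 113--124. University of California Press, 1956.

\bibitem{IL}
H.~Ishii and P.-L. Lions.
Viscosity solutions of fully nonlinear second-order elliptic partial
differential equations.
\emph{J. Differential Equations}, 83:26--78, 1990.

\bibitem{LT}
T.~S. Lim and C.~D. Teoh.
Abstract formulation of mean-field models and propagation of chaos.
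arXiv:2508.02224, 2025.

\bibitem{LR}
T.~Lindvall and L.~C.~G. Rogers.
Coupling of multidimensional diffusions by reflection.
\emph{Ann. Probab.}, 14:860--872, 1986.

\bibitem{LP}
H.~Luiro and M.~Parviainen.
Regularity for nonlinear stochastic games. arXiv:1509.07263, 2015.

\bibitem{MT}
S.~Meyn and R.~L. Tweedie.
\emph{Markov chains and stochastic stability}.
Cambridge University Press, second edition, 2009.

\bibitem{P}
A.~Porretta.
Decay rates of convergence for Fokker--Planck equations with confining drift.
arXiv:2210.11090, 2022.

\bibitem{PP}
A.~Porretta and E.~Priola.
Global Lipschitz regularizing effects for linear and nonlinear parabolic
equations. \emph{J. Math. Pures Appl.}, 100:633--686, 2013.

\bibitem{Ve}
L.~Veysseire.
Coarse Ricci curvature for continuous-time Markov processes.
arXiv:1202.0420, 2012.

\bibitem{Vi}
C.~Villani.
\emph{Optimal transport: old and new}.
Grundlehren der mathematischen Wissenschaften 338. Springer, 2009.

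\end{thebibliography}
\end{document}
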